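\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\pa}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf A short proof of local well posedness for the\\ Euler-Korteweg equations on $\T^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
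\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Berti, Maspero and Murgante that the irrotational Euler-Korteweg system on $\T^d$ is locally well posed in $H^s\times H^s$ for every real $s>2+\frac d2$. The solution is the limit in $H^s$ of a single sequence of solutions of ordinary differential equations. Energy estimates are needed only in $L^2$ and in one Sobolev space of even integer order.
\end{abstract}

\section{Introduction}

A compressible inviscid fluid with capillarity, of density $\rho(t,x)>0$ and velocity $\vec u(t,x)\in\R^d$, is governed by the Euler-Korteweg system
\begin{equation}\label{EKfull}
\begin{cases}
\pa_t\rho+\div(\rho\vec u)=0\\
\pa_t\vec u+\vec u\cdot\nabla\vec u+\nabla g(\rho)=\nabla\big(K(\rho)\Delta\rho+\frac12K'(\rho)|\nabla\rho|^2\big)\,.
\end{cases}
\end{equation}
Here $K>0$ and $g$ are smooth real functions on $(0,\infty)$, and we take $x\in\T^d:=(\R/2\pi\Z)^d$, $d\geq1$. The model comes from the theory of phase transitions \cite{DS}, and for $K(\rho)=\kappa/\rho$ it is the system of quantum hydrodynamics \cite{AM}.

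On $\R^d$, the local Cauchy theory, with vorticity allowed, is due to Benzoni-Gavage, Danchin and Descombes \cite{BDD}. They wrote \eqref{EKfull} as a quasi-linear Schr\"odinger equation and estimated it in fractional Sobolev spaces by means of weights, called gauges. Simpler gauge estimates of integer order were used by Audiard and Haspot \cite{AH} to construct small global solutions, and by Kurabe, Takada and Yoshizawa \cite{KTY} to bound the lifespan from below. The periodic irrotational problem was solved by Berti, Maspero and Murgante \cite{BMM} with paradifferential calculus. See \cite{FI,Ian} for related results on quasi-linear Schr\"odinger equations on tori.

\smallskip

The purpose of this paper is to give a short proof of the main theorem of \cite{BMM}. The mean of an irrotational velocity is conserved and can be removed by a Galilean transformation. One is left with $\vec u=\nabla\phi$, where
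\begin{equation}\label{EK}
\begin{cases}
\pa_t\rho+\div(\rho\nabla\phi)=0\\
\pa_t\phi+\frac12|\nabla\phi|^2+g(\rho)=K(\rho)\Delta\rho+\frac12K'(\rho)|\nabla\rho|^2\,.
\end{cases}
\end{equation}
We write $\|\ \|_s$ for the norm of $H^s=H^s(\T^d)$.

\begin{theorem}{\bf (Local well posedness on $\T^d$, \cite[Theorem 1.1]{BMM})}\label{thm:main}
Let $s_0>\frac d2$ and $R,\mu>0$. There is $T>0$, depending only on $R,\mu$ and on $d,s_0,K,g$, with the following property. For every real $s\geq s_0+2$ and all real valued $(\rho_0,\phi_0)\in H^s\times H^s$ such that
\begin{equation}\label{data}
\|\rho_0\|_{s_0+2}+\|\phi_0\|_{s_0+2}\leq R\,,\qquad \min_x\rho_0(x)\geq\mu\,,
\end{equation}
system \eqref{EK} has a unique solution
\[
(\rho,\phi)\in C^0\big([-T,T],H^s\times H^s\big)\cap C^1\big([-T,T],H^{s-2}\times H^{s-2}\big)\,,\qquad\rho>0\,,
\]
with initial datum $(\rho_0,\phi_0)$. The map $(\rho_0,\phi_0)\mapsto(\rho,\phi)$ is continuous from the set \eqref{data}, with the topology of $H^s\times H^s$, to $C^0([-T,T],H^s\times H^s)$.
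\end{theorem}

For any $s>2+\frac d2$, every datum in $H^s\times H^s$ with $\rho_0>0$ is an interior point of a set of the form \eqref{data}. So the solution map is defined and continuous near every such datum. Since $(\rho(t),\phi(t))\mapsto(\rho(-t),-\phi(-t))$ is a symmetry of \eqref{EK}, we only consider $t\geq0$.

\smallskip

The proof has three ingredients.

\emph{1. A weighted energy.} System \eqref{EK} is equivalent to one complex scalar equation $\pa_t\psi=F(\psi)$. One integration by parts against an explicit weight controls both the $L^2$ distance between two solutions and the $H^m$ norm of a solution, where $m$ is a large even integer. The change of unknown and the weights are those of \cite{BDD}; the potential form of the equations and the use of integer orders are as in \cite[Section 3]{AH}.

\emph{2. A Galerkin scheme adapted to this energy.} The usual Fourier truncation does not commute with the weight, and spoils the $H^m$ estimate. Instead, we project $F(\psi)$ on trigonometric polynomials orthogonally \emph{for the scalar product of the energy itself}. The truncation error then drops out of the $H^m$ estimate exactly, and it is small in lower norms (Lemma \ref{lem:gal}). The proof of smallness follows C\'ea's lemma and the Aubin-Nitsche duality argument, see \cite{Cia}. Galerkin schemes with a solution dependent weight are familiar for viscous compressible fluids \cite{FNP}.

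\emph{3. A dyadic sum.} We solve the Galerkin equations with the datum truncated at frequency $2^j$, and we sum the differences of consecutive solutions. The idea of reaching $H^s$ from a high norm bound and a low norm difference bound goes back to Bona and Smith \cite{BS}. Its sharp form is the frequency envelope method of Tao, as developed by Ifrim and Tataru \cite{IT}, and the nonlinear interpolation theorem of \cite{ABITZ}. Here it reduces to Lemma \ref{lem:sum}, an elementary case of real interpolation \cite{BL}.

What we have not found in earlier work is the projection in step 2, together with the application of step 3 directly to the Galerkin solutions. One passage to the limit then gives existence, continuity in time with values in $H^s$, and continuity of the flow. By comparison, \cite{BMM} constructs a modified energy by symbolic calculus and then takes three successive limits: a regularization of the linear problem, an iterative scheme, and a Bona-Smith approximation. The proof of \cite{BDD} uses fractional commutator estimates, a parabolic regularization and a separate Bona-Smith argument. We need no paradifferential calculus, no fractional commutator estimate, and no existence theorem for a partial differential equation. Apart from the Cauchy-Lipschitz theorem and Gronwall's lemma, we rely only on the textbook facts (i) and (ii) below.

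\smallskip

Throughout the paper
\begin{equation}\label{pm}
p:=s_0+2\,,\qquad s\geq p\,,\qquad m\ \text{is the smallest even integer with}\ m\geq2s\,.
\end{equation}
The notation $X\lesssim Y$ means $X\leq cY$, with $c$ depending only on $d$ and the Sobolev exponents. The dot product on $\C^d$ is bilinear.

\section{Functional setting}

We give $\T^d$ total measure one and set $\Lambda:=(1-\Delta)^{1/2}$, $\jap n:=(1+|n|^2)^{1/2}$, and
\[
\|u\|_\sigma^2:=\int|\Lambda^\sigma u|^2=\sum_{n\in\Z^d}\jap n^{2\sigma}|\hat u(n)|^2\,.
\]
Let $V_N$ be the complex span of the functions $e^{\ii n\cdot x}$ with $\jap n\leq N$, and let $\Pi_N$ be the $L^2$-orthogonal projector on $V_N$. For $\sigma>\frac d2$ we use the following facts, see e.g.\ \cite[Chapter II]{AG}.
\\[1mm]
(i) $\|u\|_{L^\infty}\leq\sum_n|\hat u(n)|\lesssim\|u\|_\sigma$, and $H^\sigma$ is an algebra. By duality,
\begin{equation}\label{dual}
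\|uv\|_{-\sigma}\lesssim\|u\|_\sigma\|v\|_{-\sigma}\,.
\end{equation}
(ii) (Moser) If $\Phi\in C^\infty(\R)$, then $u\mapsto\Phi(u)$ is continuous on $H^\sigma(\T^d,\R)$ and
\begin{equation}\label{moser}
\|\Phi(u)-\Phi(0)\|_\sigma\leq C(\Phi,\sigma,M)\,\|u\|_\sigma\qquad\text{whenever }\|u\|_{L^\infty}\leq M\,.
\end{equation}

In particular $H^p\subset C^2$. We also need a product estimate. If $|\alpha|,|\beta|\leq m$ and $|\alpha|+|\beta|\leq m+2$, then
\begin{equation}\label{prod}
\|\pa^\alpha u\,\pa^\beta v\|_0\lesssim\|u\|_p\|v\|_m+\|u\|_m\|v\|_p\,.
\end{equation}
Indeed $\jap n^{|\alpha|}\jap{n'}^{|\beta|}\leq\jap n^2\jap{n'}^m+\jap n^m\jap{n'}^2$, so \eqref{prod} follows from Young's inequality $\ell^1*\ell^2\subset\ell^2$ and from $\sum_n\jap n^2|\hat u(n)|\lesssim\|u\|_p$.

\begin{lemma}{\bf (Dyadic sums)}\label{lem:sum}
Let $0<\sigma<m$. For any finite family of functions $u_j\in H^m$, $j\geq0$,
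\begin{equation}\label{sumA}
\Big\|\sum_ju_j\Big\|_\sigma^2\lesssim\sum_j4^{j\sigma}\big(\|u_j\|_0^2+4^{-jm}\|u_j\|_m^2\big)\,.
\end{equation}
For any $f\in H^\sigma$, the numbers $\kappa_j(f):=2^{-jm}\|\Pi_{2^j}f\|_m$ satisfy
\begin{equation}\label{sumB}
\sum_{j\geq0}4^{j\sigma}\kappa_j(f)^2\lesssim\|f\|_\sigma^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix $n$ and let $\omega_j:=4^{j\sigma}(1+4^{-jm}\jap n^{2m})$. Then
\[
\sum_j\omega_j^{-1}\leq\sum_{2^j\geq\jap n}4^{-j\sigma}+\jap n^{-2m}\sum_{2^j<\jap n}4^{j(m-\sigma)}\lesssim\jap n^{-2\sigma}\,.
\]
By the Cauchy-Schwarz inequality, $\jap n^{2\sigma}|\sum_j\hat u_j(n)|^2\lesssim\sum_j\omega_j|\hat u_j(n)|^2$. Summing over $n$ gives \eqref{sumA}. The left side of \eqref{sumB} equals $\sum_n\jap n^{2m}|\hat f(n)|^2\sum_{2^j\geq\jap n}4^{j(\sigma-m)}$, and the inner sum is $\lesssim\jap n^{2(\sigma-m)}$.
\end{proof}

\section{Complex form of the system}

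Define the increasing function $\lambda$, and the functions $a>0$ and $G$ on its range, by
\begin{equation}\label{lambda}
\lambda(\rho):=\int_1^\rho\sqrt{K(y)/y}\,dy\,,\qquad a(\lambda(\rho)):=\rho\lambda'(\rho)\,,\qquad G(\lambda(\rho)):=g(\rho)-g(1)\,.
\end{equation}
Put $\ell:=\lambda(\rho)$. From $K=\rho\lambda'^2=a\lambda'$ and $K'=\lambda'^2+2a\lambda''$ we see that \eqref{EK} is equivalent to
\[
\pa_t\ell+\nabla\phi\cdot\nabla\ell+a(\ell)\Delta\phi=0\,,\qquad
\pa_t\phi+\tfrac12|\nabla\phi|^2+g(1)+G(\ell)=a(\ell)\Delta\ell+\tfrac12|\nabla\ell|^2\,.
\]
In terms of $\psi:=\phi+g(1)t+\ii\ell$, these are the imaginary and the real part of
\begin{equation}\label{eq}
\pa_t\psi=F(\psi)\,,\qquad F(\psi):=-\ii a(\ell)\Delta\psi-\tfrac12\nabla\psi\cdot\nabla\psi-G(\ell)\,,\qquad\ell=\Im\psi\,.
\end{equation}
We study \eqref{eq} under the assumption
\begin{equation}\label{aG}
a,G\in C^\infty(\R,\R)\,,\qquad a>0\,,\qquad G(0)=0\,.
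\end{equation}
The reduction to this case is done in the proof of Theorem \ref{thm:main} below. From now on all constants may depend on $a,G,d,p,s$. By (i) and (ii), the map $F:H^s\to H^{s-2}$ is continuous, and $\|F(\psi)\|_{L^\infty}$ is bounded on bounded subsets of $H^p$.

For $\sigma\in\{0,m\}$ we introduce the linear operator
\[
\cL_\sigma(\psi)v:=\ii a(\ell)\Delta v+\big(\nabla\psi+\ii\sigma\nabla[a(\ell)]\big)\cdot\nabla v\,.
\]

\begin{lemma}{\bf (Principal parts)}\label{lem:F}
For every $B>0$ there is $C>0$ such that, if $\|\psi\|_p,\|\tilde\psi\|_p\leq B$, then
\begin{equation}\label{F0}
\big\|F(\psi)-F(\tilde\psi)+\cL_0(\zeta)(\psi-\tilde\psi)\big\|_0\leq C\|\psi-\tilde\psi\|_0\,,\qquad\zeta:=\tfrac12(\psi+\tilde\psi)\,.
\end{equation}
If moreover $\psi$ is smooth, then
\begin{equation}\label{Fm}
\big\|\Lambda^mF(\psi)+\cL_m(\psi)\Lambda^m\psi\big\|_0\leq C\|\psi\|_m\,.
\end{equation}
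\end{lemma}

\begin{proof}
Let $\tilde\ell:=\Im\tilde\psi$ and $a_*:=a(\Im\zeta)$. In the left side of \eqref{F0} the gradient terms cancel exactly, and there remains
\[
-\ii\big(a(\ell)-a_*\big)\Delta\psi+\ii\big(a(\tilde\ell)-a_*\big)\Delta\tilde\psi-G(\ell)+G(\tilde\ell)\,.
\]
This is bounded pointwise by $C|\psi-\tilde\psi|$, because $H^p\subset C^2$.

To prove \eqref{Fm}, write $a$ for $a(\ell)$. Let $\equiv$ denote equality up to a linear combination of products $\pa^\alpha a\,\pa^\beta\psi$ and $\pa^\alpha\psi\,\pa^\beta\psi$ with $\alpha,\beta$ as in \eqref{prod}. Since $m$ is even, $\Lambda^m$ is the sum of $(-\Delta)^{m/2}$ and a differential operator of order $m-2$. The Leibniz rule gives
\begin{align*}
\Lambda^m(a\Delta\psi)&\equiv a\Delta\Lambda^m\psi-m\nabla a\cdot\nabla(-\Delta)^{\frac m2-1}\Delta\psi\equiv a\Delta\Lambda^m\psi+m\nabla a\cdot\nabla\Lambda^m\psi\,,\\
\Lambda^m\big(\tfrac12\nabla\psi\cdot\nabla\psi\big)&\equiv\nabla\psi\cdot\nabla\Lambda^m\psi\,.
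\end{align*}
Hence $\Lambda^mF(\psi)+\cL_m(\psi)\Lambda^m\psi\equiv-\Lambda^mG(\ell)$. By \eqref{moser},
\[
\|G(\ell)\|_m\leq C\|\psi\|_m\,,\qquad\|a\|_p\leq C\,,\qquad\|a\|_m\leq C(1+\|\psi\|_m)\,.
\]
As $\|\psi\|_p\leq\min(B,\|\psi\|_m)$, estimate \eqref{prod} bounds each of the discarded products by $C\|\psi\|_m$ in $L^2$.
\end{proof}

\section{Local existence}

\begin{proposition}{\bf (Local well posedness of the complex equation)}\label{prop:LWP}
Assume \eqref{aG} and let $R>0$. There are $T,B>0$, independent of $s\geq p$, such that for every $f$ in
\[
\cB^s_R:=\{f\in H^s(\T^d,\C):\|f\|_p\leq R\}
\]
equation \eqref{eq} has a solution $\psi\in C^0([0,T],H^s)\cap C^1([0,T],H^{s-2})$ with $\psi(0)=f$ and $\|\psi(t)\|_p\leq B$. The map $f\mapsto\psi$ is continuous from $\cB^s_R\subset H^s$ to $C^0([0,T],H^s)$. On any interval $[0,\tau]$ there is at most one solution in $C^0([0,\tau],H^p)\cap C^1([0,\tau],H^{p-2})$ with a given initial datum.
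\end{proposition}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
We may suppose $\mu\leq1$. By Sobolev embedding, the data \eqref{data} satisfy $\rho_0\leq\nu$ for some $\nu=\nu(R)\geq1$. Let $I:=[\mu/2,2\nu]$. We modify $K$ outside $I$, keeping it smooth and positive, so that $K(\rho)=1/\rho$ near $0$ and near $\infty$. Then $\lambda$ in \eqref{lambda} is a diffeomorphism of $(0,\infty)$ onto $\R$, and \eqref{aG} holds.

Apply (ii) to a smooth function on $\R$ that equals $\lambda$ on $I$. It shows that $f:=\phi_0+\ii\lambda(\rho_0)$ depends continuously in $H^s$ on the data, and that $\|f\|_p$ is bounded in terms of $R,\mu$. Let $\psi$ be given by Proposition \ref{prop:LWP}. Then $\|\pa_t\psi\|_{L^\infty}=\|F(\psi)\|_{L^\infty}$ is bounded in terms of $R,\mu$. So, after decreasing $T=T(R,\mu)$, the function $\Im\psi$ takes its values in $\lambda(I)$. Therefore
\[
\rho:=\lambda^{-1}(\Im\psi)\,,\qquad\phi:=\Re\psi-g(1)t
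\]
is a classical solution of \eqref{EK} for the original $K$. By (ii), it belongs to $C^0([0,T],H^s\times H^s)$ and depends continuously on the data. Its time derivative is in $C^0([0,T],H^{s-2}\times H^{s-2})$ by \eqref{EK}.

Given two solutions with the same datum, enlarge $I$ so that it contains the ranges of both densities. The same change of unknown gives two solutions of one equation \eqref{eq} with the same datum, and these coincide.
\end{proof}

\begin{remark}
The mean of $\rho$ is conserved, and adding a constant to $\phi$ is a symmetry of \eqref{EK}. The solution map therefore acts on densities of prescribed mean and potentials modulo constants, as in \cite[Theorem 1.2]{BMM}. Since $\pa_t\rho$ is uniformly bounded, strict upper and lower bounds on $\rho_0$ persist for a positive time.
\end{remark}

It remains to prove Proposition \ref{prop:LWP}.

\subsection{Energy estimate}

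For $\sigma\in\{0,m\}$ define the smooth positive function
\[
w_\sigma(y):=a(y)^{\sigma-1}\exp\int_0^y\frac{dz}{a(z)}\,,\qquad y\in\R\,.
\]
In the original variables this is $\rho\,a^{\sigma-1}$. It satisfies $(aw_\sigma)'=(\sigma a'+1)w_\sigma$. Hence, writing $w=w_\sigma(\Im\zeta)$ and $a=a(\Im\zeta)$,
\begin{equation}\label{divform}
w\,\cL_\sigma(\zeta)v=\ii\div(aw\nabla v)+w\,\nabla(\Re\zeta)\cdot\nabla v\,.
\end{equation}

\begin{lemma}{\bf (Energy estimate)}\label{lem:en}
Let $\zeta,v\in C^0([0,\tau],H^p)\cap C^1([0,\tau],H^{p-2})$ and $w:=w_\sigma(\Im\zeta)$. Suppose that, for some constants $M,\eta\geq0$, we have on $[0,\tau]$
\[
\|\zeta\|_p+\|\pa_t\zeta\|_{L^\infty}\leq M\,,\qquad
\Re\int w\,\bar v\,\big(\pa_tv+\cL_\sigma(\zeta)v\big)\leq M\big(\|v\|_0^2+\eta^2\big)\,.
\]
Then
\[
\|v(t)\|_0\leq Ae^{Ct}\big(\|v(0)\|_0+\eta\big)\,,\qquad t\in[0,\tau]\,,
\]
where $C$ depends only on $M$, and $A$ depends only on an upper bound for $\|\zeta(0)\|_{L^\infty}$.
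\end{lemma}

\begin{proof}
Let $E:=\int w|v|^2$. The integral $\int\bar v\div(aw\nabla v)=-\int aw|\nabla v|^2$ is real. So \eqref{divform} and an integration by parts give
\[
E'=\int\big(\pa_tw+\div(w\nabla\Re\zeta)\big)|v|^2+2\Re\int w\,\bar v\,\big(\pa_tv+\cL_\sigma(\zeta)v\big)\leq C(E+\eta^2)\,.
\]
Thus $E(t)\leq e^{Ct}(E(0)+\eta^2)$. Finally $A^{-1}\leq w(0)\leq A$, and $w(t)\geq e^{-Ct}w(0)$ because $|\pa_t\log w|\leq C$.
\end{proof}

\subsection{Galerkin scheme}

To $\psi\in V_N$ we associate the scalar product on $H^m$
\[
(u,v)_\psi:=\int w_m(\Im\psi)\,\Lambda^mu\,\overline{\Lambda^mv}\,.
\]
Let $F_N(\psi)\in V_N$ be the orthogonal projection of $F(\psi)$ on $V_N$ for this scalar product. It is computed by inverting a Gram matrix that depends smoothly on $\psi$. So $F_N$ is a smooth vector field on $V_N$, regarded as a finite dimensional real vector space.

\begin{lemma}{\bf (Truncation error)}\label{lem:gal}
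Let $\psi\in V_N$ with $\|\psi\|_p\leq B$, and let $r:=F_N(\psi)-F(\psi)$. Then
\begin{equation}\label{res}
(r,\psi)_\psi=0\,,\qquad\|r\|_{m-p}\leq CN^{2-p}\|\psi\|_m\,,
\end{equation}
where $C$ depends only on $B$.
\end{lemma}

\begin{proof}
By definition $(r,v)_\psi=0$ for all $v\in V_N$, and in particular for $v=\psi$. Put $w:=w_m(\Im\psi)$ and $h:=w\Lambda^mr$. Since $\Lambda^mV_N=V_N$, the orthogonality means that $\Pi_Nh=0$. It also gives $(r,r)_\psi\leq(F(\psi),F(\psi))_\psi$, and hence, by \eqref{Fm},
\[
\|h\|_0\leq C\|F(\psi)\|_m\leq C\|\psi\|_{m+2}\leq CN^2\|\psi\|_m\,.
\]
Using \eqref{dual}, \eqref{moser} and $\Pi_Nh=0$, we conclude that
\[
\|r\|_{m-p}=\|w^{-1}h\|_{-p}\leq C\|h\|_{-p}\leq CN^{-p}\|h\|_0\leq CN^{2-p}\|\psi\|_m\,.\qedhere
\]
\end{proof}

\subsection{Convergence of the scheme}

Let $f\in\cB_R^s$. For $j\geq0$ put $f_j:=\Pi_{2^j}f$ and $N_j:=4^{jm}$, and let $\psi_j(t)\in V_{N_j}$ be the maximal solution of the ordinary differential equation
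\begin{equation}\label{ode}
\pa_t\psi_j=F_{N_j}(\psi_j)=:F(\psi_j)+r_j\,,\qquad\psi_j(0)=f_j\,.
\end{equation}
Set $u_0:=\psi_0$ and $u_j:=\psi_j-\psi_{j-1}$ for $j\geq1$. The numbers $\kappa_j:=\kappa_j(f)=2^{-jm}\|f_j\|_m$ of Lemma \ref{lem:sum} satisfy
\begin{equation}\label{kappa}
\kappa_j\leq\|f\|_0\leq R\,,\qquad\text{and, for $j\geq1$,}\qquad\kappa_{j-1}\leq2^m\kappa_j\,,\quad\|f_j-f_{j-1}\|_0\leq2^m\kappa_j\,.
\end{equation}

\begin{lemma}{\bf (Uniform bounds)}\label{lem:unif}
There are $T,A,B,C>0$, depending on $R$ but not on $f\in\cB^s_R$, such that every $\psi_j$ is defined on $[0,T]$ and satisfies there
\begin{gather}
\|\psi_j\|_p+2^{-jm}\|\psi_j\|_m\leq B\,,\label{boot}\\
\|u_j\|_0+2^{-jm}\|u_j\|_m\leq A\kappa_j\,,\qquad\|r_j\|_0\leq C\kappa_j\,.\label{incr}
\end{gather}
\end{lemma}

\begin{proof}
The number $B$ will be chosen at the end. We denote by $A$ constants that depend on $R$ \emph{but not on $B$}, and by $C$ constants that depend on $R$ and $B$. None of them depends on $f$, $j$, $J$ or $\tau$. We take $T=T(R,B)$ so small that the two exponentials $e^{Ct}$ below are at most $2$ on $[0,T]$.

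Suppose that $\psi_0,\dots,\psi_J$ are defined on $[0,\tau]$, with $\tau\leq T$, and satisfy \eqref{boot} there. In Steps 1--3 we take $j\leq J$ and $t\in[0,\tau]$.
\\[1mm]
{\bf Step 1: the time derivative.} Since $p-2>\frac12$, we have $N_j^{2-p}\leq2^{-jm}$. Since $m-p\geq p$ by \eqref{pm}, estimate \eqref{res} gives
\begin{equation}\label{rj}
\|r_j\|_p\leq C\,2^{-jm}\|\psi_j\|_m\leq C\,.
\end{equation}
Hence $\|\pa_t\psi_j\|_{L^\infty}\leq C$. Also $\|\psi_j(0)\|_{L^\infty}\lesssim R$.
\\[1mm]
{\bf Step 2: the $H^m$ norm.} The function $v:=\Lambda^m\psi_j$ solves
\[
\pa_tv+\cL_m(\psi_j)v=\big[\Lambda^mF(\psi_j)+\cL_m(\psi_j)\Lambda^m\psi_j\big]+\Lambda^mr_j\,.
\]
The bracket has $L^2$ norm at most $C\|v\|_0$ by \eqref{Fm}. The last term does not contribute to the energy, because $\int w_m(\Im\psi_j)\,\bar v\,\Lambda^mr_j=(r_j,\psi_j)_{\psi_j}=0$. Lemma \ref{lem:en} with $\sigma=m$, $\zeta=\psi_j$, $\eta=0$ gives $\|\psi_j(t)\|_m\leq Ae^{Ct}\|f_j\|_m$. With \eqref{rj} we obtain
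\begin{equation}\label{high}
2^{-jm}\|\psi_j\|_m\leq A\kappa_j\,,\qquad\|r_j\|_0\leq C\kappa_j\,.
\end{equation}
{\bf Step 3: the differences.} For $j\geq1$ let $\zeta:=\frac12(\psi_j+\psi_{j-1})$. By \eqref{F0}, \eqref{high} and \eqref{kappa},
\[
\|\pa_tu_j+\cL_0(\zeta)u_j\|_0\leq C\|u_j\|_0+\|r_j\|_0+\|r_{j-1}\|_0\leq C\big(\|u_j\|_0+\kappa_j\big)\,.
\]
Lemma \ref{lem:en} with $\sigma=0$, $v=u_j$, $\eta=\kappa_j$ gives
\[
\|u_j(t)\|_0\leq Ae^{Ct}\big(\|f_j-f_{j-1}\|_0+\kappa_j\big)\leq A\kappa_j\,.
\]
Together with \eqref{high} and \eqref{kappa}, this proves \eqref{incr} for $1\leq j\leq J$. For $j=0$, \eqref{incr} follows from \eqref{high} alone.
\\[1mm]
{\bf Step 4: choice of $B$.} We have $\psi_J=u_0+\dots+u_J$. By \eqref{incr} and Lemma \ref{lem:sum} with $\sigma=p$,
\[
\|\psi_J\|_p^2\leq A\sum_j4^{jp}\kappa_j^2\leq A\|f\|_p^2\,.
\]
In view of \eqref{high} and $\kappa_J\leq R$, there is thus a constant $A_*$, independent of $B$, such that
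\begin{equation}\label{impr}
\|\psi_J\|_p+2^{-Jm}\|\psi_J\|_m\leq A_*\qquad\text{on }[0,\tau]\,.
\end{equation}
We fix $B:=A_*+3R$, and this fixes $T$.

We now argue by induction on $J\geq0$. Assume that \eqref{boot} holds on $[0,T]$ for all $j<J$. The left side of \eqref{impr} is continuous in $t$ and is at most $2R<B$ at $t=0$. It cannot reach the value $B$ at a first time $\tau\leq T$, since \eqref{impr} would then hold on $[0,\tau]$. So $\psi_J$ stays in a bounded subset of $V_{N_J}$, is defined on all of $[0,T]$, and satisfies \eqref{boot}. Steps 1--3 with $\tau=T$ then give \eqref{incr}.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{prop:LWP}}]\ \\
{\bf Uniqueness.} Let $\psi,\tilde\psi$ be two solutions with the same datum. By \eqref{F0}, Lemma \ref{lem:en} applies with $\sigma=0$, $\zeta=\frac12(\psi+\tilde\psi)$, $v=\psi-\tilde\psi$, $\eta=0$ and some finite $M$. It gives $v=0$.
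\\[1mm]
{\bf Existence.} Let $\|u\|_X:=\sup_{t\in[0,T]}\|u(t)\|_s$ be the norm of $X:=C^0([0,T],H^s)$. By \eqref{incr} and \eqref{sumA} with $\sigma=s$, for all $J'>J$,
\begin{equation}\label{cauchy}
\|\psi_{J'}-\psi_J\|_X\leq A\,\theta_J(f)\,,\qquad\theta_J(f):=\Big(\sum_{j>J}4^{js}\kappa_j(f)^2\Big)^{1/2}\,.
\end{equation}
Each $\theta_J$ is a seminorm on $H^s$. By \eqref{sumB}, $\theta_J(f)\lesssim\|f\|_s$ uniformly in $J$, and $\theta_J(f)\to0$ as $J\to\infty$. So $\psi_J$ converges in $X$ to some $\psi$, and $\|\psi(t)\|_p\leq B$. Moreover $F(\psi_J)\to F(\psi)$ in $C^0([0,T],H^{s-2})$, and $\|r_J\|_0\leq C\kappa_J\to0$. Passing to the limit in the integral form of \eqref{ode}, we find
\[
\psi(t)=f+\int_0^tF(\psi(t'))\,dt'\,.
\]
Thus $\psi$ belongs to $C^1([0,T],H^{s-2})$ and solves \eqref{eq}.
\\[1mm]
{\bf Continuity of the flow map.} Let $\tilde f\in\cB^s_R$, with approximations $\tilde\psi_J$ and solution $\tilde\psi$. Letting $J'\to\infty$ in \eqref{cauchy}, for $f$ and for $\tilde f$, we get
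\[
\|\tilde\psi-\psi\|_X\leq\|\tilde\psi_J-\psi_J\|_X+2A\,\theta_J(f)+A\,\theta_J(\tilde f-f)\,.
\]
Fix $J$ and let $\tilde f\to f$ in $H^s$. The last term tends to $0$. So does the first term on the right, by continuous dependence for the ordinary differential equation \eqref{ode}. Hence $\limsup\|\tilde\psi-\psi\|_X\leq2A\,\theta_J(f)$, which is arbitrarily small for large $J$.
\\[1mm]
{\bf Independence of $s$.} So far $T$ and $B$ may depend on $s$. Let $T,B$ now be the constants obtained for $s=p$ and radius $R$. For $s>p$, let $\tau$ be the time obtained for the exponent $s$ and radius $B$. If $f\in\cB^s_R$, the $H^p$ solution $\psi$ satisfies $\|\psi(t)\|_p\leq B$ on $[0,T]$. We can therefore apply the $H^s$ result successively at the finitely many times $0,\tau,2\tau,\dots$ in $[0,T)$. By uniqueness, each step reproduces $\psi$. So $\psi$ has the stated $H^s$ regularity on $[0,T]$ and depends continuously on $f\in\cB^s_R$.
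\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ABITZ} T. Alazard, N. Burq, M. Ifrim, D. Tataru, C. Zuily, \emph{Nonlinear interpolation and the flow map of quasilinear equations}, arXiv:2410.06909.

\bibitem{AG} S. Alinhac, P. G\'erard, \emph{Pseudo-differential operators and the Nash-Moser theorem}, Graduate Studies in Mathematics 82, AMS, 2007.

\bibitem{AM} P. Antonelli, P. Marcati, \emph{On the finite energy weak solutions to a system in quantum fluid dynamics}, Comm. Math. Phys. 287 (2009), 657--686.

\bibitem{AH} C. Audiard, B. Haspot, \emph{Global well-posedness of the Euler-Korteweg system for small irrotational data}, Comm. Math. Phys. 351 (2017), 201--247.

\bibitem{BDD} S. Benzoni-Gavage, R. Danchin, S. Descombes, \emph{On the well-posedness for the Euler-Korteweg model in several space dimensions}, Indiana Univ. Math. J. 56 (2007), 1499--1579.

\bibitem{BL} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

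\bibitem{BMM} M. Berti, A. Maspero, F. Murgante, \emph{Local well posedness of the Euler-Korteweg equations on $\T^d$}, J. Dynam. Differential Equations 33 (2021), 1475--1513; arXiv:2007.11275.

\bibitem{BS} J. L. Bona, R. Smith, \emph{The initial-value problem for the Korteweg-de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A 278 (1975), 555--601.

\bibitem{Cia} P. G. Ciarlet, \emph{The finite element method for elliptic problems}, North-Holland, 1978.

\bibitem{DS} J. E. Dunn, J. Serrin, \emph{On the thermomechanics of interstitial working}, Arch. Rational Mech. Anal. 88 (1985), 95--133.

\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, \emph{On the existence of globally defined weak solutions to the Navier-Stokes equations}, J. Math. Fluid Mech. 3 (2001), 358--392.

\bibitem{FI} R. Feola, F. Iandoli, \emph{Local well-posedness for the quasi-linear Hamiltonian Schr\"odinger equation on tori}, arXiv:2003.04815.

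\bibitem{Ian} F. Iandoli, \emph{On the quasilinear Schr\"odinger equations on tori}, arXiv:2309.06117.

\bibitem{IT} M. Ifrim, D. Tataru, \emph{Local well-posedness for quasilinear problems: a primer}, Bull. Amer. Math. Soc. 60 (2023), 167--194.

\bibitem{KTY} H. Kurabe, R. Takada, T. Yoshizawa, \emph{Lower bounds for the lifespan of solutions to the Euler-Korteweg equations}, arXiv:2609.21244.

\end{thebibliography}

\end{document}
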